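\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\qed{\hfill$\Box$\par\medskip\par\relax}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Po}{{\mathtt P}_{\!\omega}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{df}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title{An elementary proof of the global survival criterion for
branching random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a nearest-neighbour branching random walk in an i.i.d.\
environment on~$\Z$ that dies out locally. Gantert, M\"uller, Popov and
Vachkovskaia showed that its global survival is decided by the top
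Lyapunov exponent of a product of $2\times2$ random matrices. We give a
short proof of their theorem, under the same hypotheses and including the
critical case. In a suitable norm, the matrix product is computed exactly
from the convergents of a continued fraction, and two comparison arguments
relate that continued fraction to the survival probability. The only
substantial result used without proof is Birkhoff's ergodic theorem.
\end{abstract}

\section{Introduction}
\label{s_intro}

In a branching random walk in random environment (BRWRE) on~$\Z$, every
site carries its own offspring law, and these laws are sampled once,
independently, at the outset. In each generation, a particle at~$k$ is
replaced by a random, possibly empty, family of children located at $k-1$,
$k$ and $k+1$. A population descending from one particle may eventually
abandon every finite set and still live forever. Gantert, M\"uller, Popov
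and Vachkovskaia~\cite{GMPV} determined exactly when this happens. Their
criterion, Theorem~\ref{main} below, compares a Lyapunov exponent with an
explicit expectation. The purpose of this note is to prove it by
elementary means.

The proof in~\cite{GMPV} freezes particles at successive sites to obtain a
branching process in a stationary random environment, and applies Tanny's
classification~\cite{T} to that process. Its mean offspring number is then
identified with the help of a conjugation to nonnegative matrices,
Oseledets' theorem, a theorem separating the two Lyapunov exponents (with
a separate treatment of the degenerate cases), and a supermartingale
argument that places a particular vector in the slow Oseledets subspace.
None of these steps is needed here. We work instead with one continued
fraction~$m_0$ built from the offspring means. A one-line matrix identity
expresses the Lyapunov exponent through $\IE\ln m_0$
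(Theorem~\ref{t_lyap}). The one-step equation for the survival probability
then shows that survival is equivalent to $\IE\ln m_0>0$
(Theorem~\ref{t_surv}).

A BRWRE is also a Galton-Watson process with countably many types, and
several of our tools come from that theory. The description of survival by
subsolutions of the generating function equation is standard; see
Theorem~4.1 of Zucca~\cite{Z}, which also contains the linearized
inequality at the start of our Step~2. Telescoping the logarithms of
survival probabilities, with strict convexity settling the critical case,
is an idea from branching processes in random environment, cf.\ Athreya
and Karlin~\cite{AK}. Truncation of the offspring numbers is a familiar
device there as well. Continued fractions (Riccati recursions) are a
classical way to compute Lyapunov exponents, cf.~\cite{CT}, and a matrix
version is used in~\cite{BG} for random walks on a strip. The comparison
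function $k\mapsto\lambda^k$ is the one used in~\cite{CP, GMPV}. Finally,
$m_0$ is an analytic substitute for the mean offspring number of the
embedded process of~\cite{GMPV}, so the criterion in Theorem~\ref{t_surv}
is implicit in that paper. Our contribution is the direct route to it and
to the Lyapunov exponent.

We know of no proof of Theorem~\ref{main} other than the original one. The
closest later results also rely on an embedded process. Bartsch, Gantert
and Kochler~\cite{BGK} treat particles that never step to the left, again
by Tanny's theorem. Braunsteins and Hautphenne~\cite{BH} obtain an
extinction criterion for lower Hessenberg branching processes under second
moment conditions, which are not assumed here.

\section{Formal description of the model and main results}
\label{s_model}

Our notation follows~\cite{GMPV}. Let~$\V$ be the set of triples
$v=(v_{-1},v_0,v_1)$ of nonnegative integers, and write
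$|v|=v_{-1}+v_0+v_1$. The \emph{environment} $\omega=(\omega_k, k\in\Z)$
is an i.i.d.\ sequence of probability measures on~$\V$, with law~$\IP$ and
expectation~$\IE$. Once~$\omega$ is fixed, the particles of each
generation reproduce independently: a particle at~$k$ draws~$v$
from~$\omega_k$, leaves $v_y$ children at $k+y$ for $y\in\{-1,0,1\}$, and
dies. We write $\Po^k$ for the law of the process issued from a single
particle at~$k$, and $\ZZ_n$ for the size of generation~$n$. The offspring
means are
\begin{equation}
\label{means}
\mu_k^-=\sum_{v\in\V}\omega_k(v)v_{-1},\qquad
\mu_k^0=\sum_{v\in\V}\omega_k(v)v_{0},\qquad
\mu_k^+=\sum_{v\in\V}\omega_k(v)v_{1}.
\end{equation}
Put $V_{y}=\{v\in\V: v_y\ge1\}$ for $y=\pm1$. The three conditions
of~\cite{GMPV} are in force throughout.

\medskip
\noindent
\textbf{Condition~E.} $\mu_0^->0$ and $\mu_0^+>0$, $\IP$-a.s.

\medskip
\noindent
\textbf{Condition~B.} With positive $\IP$-probability, $\omega_0$ charges
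some~$v$ with $|v|\ge2$.

\medskip
\noindent
\textbf{Condition~S.} Both $\ln\omega_0(V_{-1})$ and $\ln\omega_0(V_1)$
are $\IP$-integrable.

\begin{df}
The environment~$\omega$ exhibits \emph{global survival} if
\[
\Po^0[\ZZ_n>0\text{ for all }n]>0.
\]
\end{df}

We are concerned with environments for which, for some constant
$\lambda>0$,
\begin{equation}
\label{lambda}
\mu_0^-\lambda^{-1}+\mu_0^0+\mu_0^+\lambda\le1\qquad\IP\text{-a.s.}
\end{equation}
The means are then bounded. Since $\mu_0^\pm\ge\omega_0(V_{\pm1})$,
Condition~S makes $\ln\mu_0^\pm$ integrable. Consider the matrices
\[
A_k=\begin{pmatrix}
\frac{1-\mu_k^0}{\mu_k^+}&-\frac{\mu_k^-}{\mu_k^+}\\ 1&0
\end{pmatrix},
\qquad
\tilde A_k=\begin{pmatrix}
\frac{1-\mu_k^0}{\mu_k^-}&-\frac{\mu_k^+}{\mu_k^-}\\ 1&0
\end{pmatrix},
\]
and their top Lyapunov exponents
\[
\gamma_1=\lim_{n\to\infty}\frac1n\IE\ln\|A_n\cdots A_1\|,\qquad
\tilde\gamma_1=\lim_{n\to\infty}\frac1n\IE\ln\|\tilde A_n\cdots\tilde A_1\|.
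\]
All norms on the space of $2\times2$ matrices are equivalent, so any of
them may be used here. The following is Theorem~2.9 of~\cite{GMPV}.

\begin{theo}
\label{main}
Under Conditions~E, B and~S, global survival has $\IP$-probability $0$
or~$1$. Moreover:
\begin{itemize}
\item when \eqref{lambda} holds for some $\lambda>1$, this probability
is~$1$ iff
\[
\gamma_1<\IE\ln\Big(\frac{\mu_0^-}{\mu_0^+}\Big);
\]
\item when \eqref{lambda} holds for some $\lambda<1$, this probability
is~$1$ iff
\[
\tilde\gamma_1<\IE\ln\Big(\frac{\mu_0^+}{\mu_0^-}\Big).
\]
\end{itemize}
\end{theo}

\begin{rmk}
The statement in~\cite{GMPV} also assumes local extinction, which by
Theorem~2.6 of that paper is equivalent to~\eqref{lambda} for some
$\lambda>0$. Each of the two assertions already has~\eqref{lambda} as its
hypothesis, so we need neither this assumption nor the equivalence.
\end{rmk}

We now introduce the continued fraction. Assume~\eqref{lambda} and set
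\[
T_k(t)=\frac{\mu_k^-}{1-\mu_k^0-\mu_k^+t},\qquad 0\le t\le\lambda.
\]
By~\eqref{lambda} the denominator lies in $[\mu_k^-/\lambda,1]$.
Thus~$T_k$ is a continuous increasing map from $[0,\lambda]$ into
$[\mu_k^-,\lambda]$. Consequently
\[
m_{k,n}:=T_k\circ T_{k+1}\circ\cdots\circ T_n(0),\qquad n\ge k,
\]
increases with~$n$ to a limit~$m_k$, and
\begin{equation}
\label{cf}
m_k=T_k(m_{k+1}),\qquad \mu_k^-\le m_{k,n}\le m_k\le\lambda.
\end{equation}
In particular, $\ln m_{k,n}$ and $\ln m_k$ are integrable.
Theorem~\ref{main} will follow from the next two statements.

\begin{theo}
\label{t_lyap}
If \eqref{lambda} holds, then
\[
\gamma_1=\IE\ln\Big(\frac{\mu_0^-}{\mu_0^+}\Big)-\IE\ln m_0.
\]
\end{theo}

\begin{theo}
\label{t_surv}
Global survival has $\IP$-probability $0$ or~$1$. If \eqref{lambda} holds
with $\lambda>1$, this probability is~$1$ iff $\IE\ln m_0>0$.
\end{theo}

\begin{rmk}
The proofs of Theorems~\ref{t_lyap} and~\ref{t_surv} apply without change
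to a stationary ergodic environment. For Theorem~\ref{t_surv}, the half of
Condition~S that concerns~$V_{-1}$ is enough.
\end{rmk}

\section{Proofs}

We use the ergodicity of the shift and Birkhoff's theorem in the following
form. Shift-invariant events have $\IP$-probability $0$ or~$1$. If $Y_k$
is a fixed measurable function of the environment shifted by~$k$, and
$Y_0$ is integrable or nonnegative, then
$n^{-1}\sum_{k=-n+1}^{0}Y_k\to\IE Y_0$, $\IP$-a.s. The qualifier
``$\IP$-a.s.'' is mostly omitted below.

\subsection{Proof of Theorem~\ref{t_lyap}.}

Let the matrices act on row vectors. For $t\in[0,\lambda]$,
\[
(1,-t)A_k=\frac{1}{\mu_k^+}\big(1-\mu_k^0-\mu_k^+t,\,-\mu_k^-\big)
=\frac{\mu_k^-}{\mu_k^+\,T_k(t)}\,\big(1,-T_k(t)\big).
\]
Iterating, and writing $t_k=T_k\circ\cdots\circ T_n(t)$, we get
\begin{equation}
\label{product}
(1,-t)A_n\cdots A_1
=\Big(\prod_{k=1}^n\frac{\mu_k^-}{\mu_k^+\,t_k}\Big)\,(1,-t_1).
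\end{equation}
Define
\[
|(x,y)|_\lambda=\max\{|x|,|y|/\lambda\},\qquad
\|A\|=\max_{0\le t\le\lambda}|(1,-t)A|_\lambda .
\]
The latter is a norm on matrices because the vectors $(1,-t)$ span~$\R^2$.
In~\eqref{product} we have $|(1,-t_1)|_\lambda=1$, and every~$t_k$ is
smallest at $t=0$, where it equals~$m_{k,n}$. Hence
\[
\|A_n\cdots A_1\|=\prod_{k=1}^n\frac{\mu_k^-}{\mu_k^+\,m_{k,n}}.
\]
Since $m_{k,n}$ has the law of $m_{0,n-k}$, it follows that
\[
\frac1n\IE\ln\|A_n\cdots A_1\|
=\IE\ln\Big(\frac{\mu_0^-}{\mu_0^+}\Big)
-\frac1n\sum_{j=0}^{n-1}\IE\ln m_{0,j}.
\]
By monotone convergence $\IE\ln m_{0,j}\to\IE\ln m_0$, and the averages
have the same limit. \qed

\subsection{Proof of Theorem~\ref{t_surv}.}

Let $u(k)=\Po^k[\ZZ_n>0\text{ for all }n]$ and $h(k)=\lambda^k$. Define
\begin{align*}
Mw(k)&=\mu_k^-w(k-1)+\mu_k^0w(k)+\mu_k^+w(k+1), && w\in\R^{\Z},\\
Fw(k)&=\sum_{v\in\V}\omega_k(v)
\Big(1-\prod_{y=-1}^{1}\big(1-w(k+y)\big)^{v_y}\Big), && w\in[0,1]^{\Z}.
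\end{align*}
Both operators preserve the pointwise order, and~\eqref{lambda} says that
$Mh\le h$.

\medskip
\noindent{Step 1:} \emph{The survival equation and the zero-one law.}
Put $u_n(k)=\Po^k[\ZZ_n>0]$. Then $u_0\equiv1$ and $u_n\downarrow u$, and
conditioning on the first generation gives $u_{n+1}=Fu_n$. So $u=Fu$ by
dominated convergence. Also, if $w\in[0,1]^\Z$ and $w\le Fw$, then
$w\le u_n$ for all~$n$ by induction. Thus
\begin{equation}
\label{subsol}
w\le Fw\quad\text{implies}\quad w\le u.
\end{equation}
From $u=Fu$ we get $u(k)\ge\omega_k(V_{\pm1})\,u(k\pm1)$. By Condition~E,
$u$ is therefore either identically zero or everywhere positive. So, up to
a null set, global survival is a shift-invariant event, and it has
probability $0$ or~$1$.

\medskip
\noindent{Step 2:} \emph{Global survival implies $\IE\ln m_0>0$.}
Suppose that $u$ is positive. The union bound for $|v|$ independent events
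of positive probability gives
\[
1-\prod_y\big(1-u(k+y)\big)^{v_y}\le\sum_y v_y\,u(k+y),
\]
with strict inequality when $|v|\ge2$. Hence $u\le Mu$, and $u(k)<Mu(k)$
whenever $k$ is a \emph{branching site}, that is, whenever $\omega_k$
charges some~$v$ with $|v|\ge2$.

For any $w\in\R^\Z$ and $t\in[0,\lambda]$,
\begin{equation}
\label{compare}
w(k)\le Mw(k)\ \text{ and }\ w(k+1)\le t\,w(k)
\quad\Longrightarrow\quad w(k)\le T_k(t)\,w(k-1),
\end{equation}
since the two assumptions give
$(1-\mu_k^0-\mu_k^+t)\,w(k)\le\mu_k^-w(k-1)$. If the first assumption is
strict, so is the conclusion.

Fix~$n$ and take $w=u-\lambda^{-n-1}h$. Then $w\le Mw$ and $w(n+1)\le0$.
Apply~\eqref{compare} at the site~$n$ with $t=0$, and then successively at
$n-1,n-2,\ldots$ This yields $w(k)\le m_{k,n}w(k-1)$ for all $k\le n$.
Since $\lambda>1$, letting $n\to\infty$ gives $u(k)\le m_k u(k-1)$ for
every~$k$. In other words,
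\[
X_k:=\ln m_k+\ln u(k-1)-\ln u(k)\ge0 .
\]
One more application of~\eqref{compare}, with $w=u$ and $t=m_{k+1}$, shows
that $X_k>0$ at branching sites. By Condition~B, $\IE X_0>0$. Finally,
because $u(-n)\le1$,
\[
\sum_{k=-n+1}^{0}X_k\le\sum_{k=-n+1}^{0}\ln m_k-\ln u(0).
\]
Dividing by~$n$ and using the ergodic theorem, we obtain
$\IE\ln m_0\ge\IE X_0>0$.

\medskip
\noindent{Step 3:} \emph{$\IE\ln m_0>0$ implies global survival.}
For an integer $N\ge1$, let $\hat\mu_k^-,\hat\mu_k^0,\hat\mu_k^+$ be given
by~\eqref{means} with~$v_y$ replaced by $\frac{N}{N+3}\min(v_y,N)$. These
numbers are no larger than the original means, so they
satisfy~\eqref{lambda}. Also
\[
\tfrac14\,\omega_k(V_{-1})\le\hat\mu_k^-<\mu_k^-.
\]
Use them to define $\hat M$, $\hat T_k$, $\hat m_{k,n}$ and $\hat m_k$ as
before. Then $\hat Mh\le h$, and
$\hat m_k=\hat T_k(\hat m_{k+1})<T_k(\hat m_{k+1})\le\lambda$.

The point of this truncation is that
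\begin{equation}
\label{lower}
Fw\ge\hat Mw\qquad\text{whenever } 0\le w\le N^{-2}.
\end{equation}
Indeed, $s:=\sum_y\min(v_y,N)\,w(k+y)$ is at most $3/N$, so
\[
1-\prod_y\big(1-w(k+y)\big)^{v_y}\ge1-e^{-s}\ge\frac{s}{1+s}
\ge\frac{N}{N+3}\,s,
\]
and~\eqref{lower} follows on averaging over~$v$.

As $N\to\infty$ the truncated means increase to the original ones, so
$\hat m_{0,n}\uparrow m_{0,n}$ for each~$n$. Exchanging the suprema
over~$n$ and~$N$ gives $\hat m_0\uparrow m_0$. Since
$\hat m_0\ge\omega_0(V_{-1})/4$, Condition~S and monotone convergence
allow us to fix~$N$ with $\IE\ln\hat m_0>0$.

Define $f:\Z\to(0,\infty)$ by $f(0)=1$ and $f(k)=\hat m_kf(k-1)$ for all
$k\in\Z$. The relation $\hat m_k=\hat T_k(\hat m_{k+1})$ says exactly that
$\hat Mf=f$. Let
\[
g=\max(f-h,\,0).
\]
We have $\hat Mg\ge\hat M(f-h)\ge f-h$ and $\hat Mg\ge0$, so
$\hat Mg\ge g$. Since $\hat m_k<\lambda$ for all~$k$, the function~$g$
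vanishes for $k\ge0$ and is positive for $k<0$. By the ergodic theorem,
\[
g(-n)\le f(-n)=\big(\hat m_{-n+1}\cdots\hat m_0\big)^{-1}\to0
\qquad\text{as }n\to\infty.
\]
Thus $g$ is bounded, and we may choose $\eps=\eps(\omega)>0$ with
$\eps g\le N^{-2}$. By~\eqref{lower}, $F(\eps g)\ge\eps\hat Mg\ge\eps g$,
and then~\eqref{subsol} gives $u(-1)\ge\eps g(-1)>0$. By Step~1,
$u(0)>0$. \qed

\subsection{Proof of Theorem~\ref{main}.}

The zero-one law and the case $\lambda>1$ are immediate from
Theorems~\ref{t_lyap} and~\ref{t_surv}. If $\lambda<1$, consider the
mirror image of the environment,
\[
\omega'_k(v_{-1},v_0,v_1)=\omega_{-k}(v_1,v_0,v_{-1}).
\]
It satisfies Conditions~E, B and~S, and it satisfies~\eqref{lambda} with
$1/\lambda>1$ in place of~$\lambda$. It exhibits global survival exactly
when~$\omega$ does. The reflection exchanges $\mu_0^-$ and $\mu_0^+$, and
it turns $(A_k)_{k\ge1}$ into $(\tilde A_{-k})_{k\ge1}$. As the
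environment is i.i.d., this last sequence has the law of
$(\tilde A_k)_{k\ge1}$. The first assertion for~$\omega'$ is therefore the
second assertion for~$\omega$. \qed

\end{document}
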